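# Lepton-universal $C_9$ from composite leptons without tree-level $B_s$ mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partially composite muons were proposed in 2015 as a source of new physics in $b\to s\mu^+\mu^-$. That mechanism needs a tree-level contribution to $B_s$ mixing, is limited by the Fermi constant, and predicts $\delta C_{10}=-\delta C_9$ and $R_K<1$. We remove these restrictions, without leptoquarks, by making the lepton partners triplets of the $SU(3)$ flavour symmetry of the quark partners. The flavour resonances then generate $b\to s\ell^+\ell^-$ at tree level, but neither $B_s$ mixing nor lepton flavour violation. For $f=1$ TeV and a lepton compositeness of $0.14$ we obtain $\delta C_9^e=\delta C_9^\mu\approx-1$ and $\delta C_{10}=0$. The leading lepton loops, which we compute in closed form, shift $\Delta M_s$ by $0.3\%$. The model evades the bound that $B_s$ mixing and LEP-2 place on a lepton-universal $Z'$. A variant also protects the $W$ coupling of the composite leptons.

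## 1. Introduction

The LHCb collaboration now finds [3]

$$R_K=\frac{\mathrm{BR}(B^+\to K^+\mu^+\mu^-)_{[1.1,6]}}{\mathrm{BR}(B^+\to K^+e^+e^-)_{[1.1,6]}}=0.949^{+0.042}_{-0.041}\pm0.022 , \tag{1}$$

in agreement with lepton flavour universality. The muonic modes nevertheless remain in tension with the Standard Model (SM). A recent amplitude analysis of $B^0\to K^{*0}\mu^+\mu^-$ puts the Wilson coefficient $C_9$ between $4.3\sigma$ and $4.8\sigma$ from its SM value [4]. Hadronic effects may be responsible (see [6] for a discussion). If new physics is, it must treat electrons and muons nearly alike.

Niehoff, Stangl and Straub showed that composite Higgs models (CHMs) can affect $b\to s\mu^+\mu^-$ without leptoquarks [1,2]; see [7] for later work. Allowing a 10% shift in the $B_s$ mass difference $\Delta M_s$, they obtained $1-R_K\approx0.14$ for a Higgs decay constant $f=1.3$ TeV and a left-handed muon compositeness of $0.4$.

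Extending this to electrons meets an obstacle shared with $Z'$ models. For a $Z'$ with universal vector-like lepton couplings, LEP-2 and a 10% limit on the shift in $\Delta M_s$ imply $|\delta C_9|<0.72$ [8], or $1.1$ in the analysis of [9]. Current fits confirm the tension [10], and one response has been to give up exact universality [11].

It has long been known that degenerate non-abelian horizontal bosons need not induce meson mixing [12]. Guadagnoli, Reboud and Sumensari applied this to $R_K$ [13], which is the closest precedent for our work (see also [14]). There the SM leptons themselves form a horizontal doublet, so that $\delta C_9^{\mu}=-\delta C_9^{\tau}$ and lepton flavour is violated. Their degenerate model is also excluded by $D$ mixing.

Here we combine the cancellation of [12] with partial compositeness. Each light lepton mixes with *one component of its own* flavour triplet, whose other components are heavy. This makes the cancellation compatible with lepton universality and with exact lepton flavour conservation. To our knowledge the construction is new.

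## 2. Explaining $C_9$ in composite Higgs models

We write $\mathcal L=\mathcal N\sum_\ell(C_9^\ell O_9^\ell+C_{10}^\ell O_{10}^\ell)+\text{h.c.}$, with

$$O_9^\ell=(\bar s\gamma_\mu P_Lb)(\bar\ell\gamma^\mu\ell),\qquad O_{10}^\ell=(\bar s\gamma_\mu P_Lb)(\bar\ell\gamma^\mu\gamma_5\ell),$$

$$\mathcal N=\frac{4G_F}{\sqrt2}\frac{\alpha}{4\pi}V_{tb}V_{ts}^*\approx-8.1\times10^{-4}\ \mathrm{TeV}^{-2}.$$

A recent six-parameter fit gives $\delta C_9^\mu=-0.77\pm0.20$ and $\delta C_{10}^\mu=0.29\pm0.16$ [5]. For $B_s$ mixing we write $\mathcal L=-\frac12K_B(\bar s\gamma_\mu P_Lb)^2$. Neglecting QCD running above the weak scale,

$$\frac{\Delta M_s}{\Delta M_s^{\rm SM}}=\left|1+\frac{K_B}{K_{\rm SM}}\right|,\qquad K_{\rm SM}=\frac{G_F^2m_W^2}{2\pi^2}S_0(x_t)(V_{tb}V_{ts}^*)^2\approx1.7\times10^{-4}\ \mathrm{TeV}^{-2}.$$

**Why more flavour singlets do not help.** Consider any number of real neutral vectors of mass $m_i$, with couplings $g_i$ to $\bar s\gamma P_Lb$ and real couplings $v_i$ to $\sum_\ell\bar\ell\gamma\ell$. Their exchange gives

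$$\mathcal N\delta C_9=-\sum_i\frac{g_iv_i}{m_i^2},\qquad K_B=\sum_i\frac{g_i^2}{m_i^2},\qquad K_V=\sum_i\frac{v_i^2}{m_i^2},$$

where $K_V$ is the four-lepton coefficient bounded by LEP-2. Since $2(\mathrm{Re}\,g_i)^2=|g_i|^2+\mathrm{Re}\,g_i^2$, the Cauchy–Schwarz inequality yields

$$(\mathrm{Re}\,\mathcal N\delta C_9)^2\le\frac{K_V}{2}\Big(\sum_i\frac{|g_i|^2}{m_i^2}+\mathrm{Re}\,K_B\Big). \tag{2}$$

In [1,2] all $g_i$ are real multiples of one flavour-violating parameter. The right-hand side is then at most $K_V|K_B|$, and the $Z'$ bound applies to the whole tower of resonances. To escape it one needs $|K_B|\ll\sum_i|g_i|^2/m_i^2$. A complex vector that carries flavour achieves this by symmetry.

**The model.** Let the strong sector have the symmetry $SO(5)\times U(1)_X\times SU(3)_c\times SU(3)_F$, with $SO(5)\to SO(4)$ and $Y=T_R^3+X$. Flavour symmetries of this kind are already used to protect the quark sector of CHMs [15]. The partners of $q_L$, $l_L$ and $\ell_R$ are

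$$Q\sim(\mathbf2,\mathbf2)_{2/3},\qquad L^\ell\sim(\mathbf2,\mathbf2)_0,\qquad E^\ell\sim(\mathbf1,\mathbf1)_{-1},\qquad \ell=e,\mu .$$

*All of them are triplets of $SU(3)_F$.* We leave the tau elementary.

We use the usual description with one level of resonances [16]. Besides the kinetic terms of the elementary fields, the Higgs and the vectors, the Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\sum_\Psi\bar\Psi(i\gamma^\mu D_\mu-m_\Psi)\Psi+\sum_r\frac{1}{2\kappa}(\rho_r^a-e_r^a)^2\\
&+\Big[\sum_i\Delta_i\,\bar q_L^i\,U Q_R^i+\sum_\ell\big(\Delta_L^\ell\,\bar l_L^\ell\,U\,n^\dagger L_R^\ell+\Delta_R^\ell\,\bar\ell_R\,n^\dagger E_L^\ell\big)+\text{h.c.}\Big].
\end{aligned}\tag{3}
$$

Here $U$ is the Goldstone matrix and the doublets are embedded in incomplete $\mathbf 5$'s. The derivative $D_\mu$ contains the resonances $\rho_r$ of each unbroken group factor. The $e_r$ are the connections built from $U$ and the elementary gauge fields, with $e_F=0$. We take a common $\kappa=g_\rho^2/m_\rho^2$ and, as in [1,2], set $\kappa=4/f^2$ in numerical results.

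The unit vector $n$ selects a direction in flavour space, as in rank-one flavour violation [17]. Using one multiplet per lepton flavour parallels the lepton-universal leptoquarks of [10].

We write $s_x=\Delta_x/\sqrt{\Delta_x^2+m_\Psi^2}$ and $c_x=\sqrt{1-s_x^2}$ for each mixing. We take $s_1=s_2$. Unless stated otherwise, an exchange symmetry $e\leftrightarrow\mu$ makes $s_L$ and $s_R$ the same for both leptons.

Quark masses arise as in left-compositeness models [15]. The multiplet $Q$ is completed by an $SO(4)$ singlet $S$ that mixes with $u_R$. A second multiplet with $X=-1/3$ has small, flavour-diagonal mixings with $q_L$ and $d_R$, which we neglect in the currents. The index $i$ thus labels down-type mass eigenstates, and the CKM matrix comes from the $u_R$ mixing. If the left-handed mixings are fully universal, this is only a choice of basis. For $s_3\ne s_1$ it is an alignment assumption, quantified in section 3.

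**Lepton masses.** In [1,2], sizable $s_L$ and $s_R$ were excluded because their product enters the muon mass. Here $U(1)_X$ forbids a Yukawa coupling between $L^\ell$ and $E^\ell$. The Lagrangian (3) conserves separately the fermion numbers of $(l_L^\ell,L^\ell)$ and of $(\ell_R,E^\ell)$, and we take these to be symmetries of the strong sector. The leptons then stay massless to all orders in perturbation theory, for any $s_L$ and $s_R$.

Their masses come from a small additional mixing, as is usual for the bottom quark [18]. To first order in the Higgs field it reads $y_\ell\,\bar l_L^\ell H\,n^\dagger E_R^\ell$ and gives

$$m_\ell=y_\ell\,c_Ls_R\,v/\sqrt2 .$$

Small $y_\ell$ is technically natural. Electron and muon number remain exact.

**Wilson coefficients.** Projected on the light fields, the current of the flavour octet is

$$J^a_\mu=\sum_{ij}s_is_jT^a_{ij}\,\bar q_i\gamma_\mu q_j+(n^\dagger T^an)\,j_\mu,\qquad j_\mu=\sum_\ell\big(s_L^2\,\bar l_L^\ell\gamma_\mu l_L^\ell+s_R^2\,\bar\ell_R\gamma_\mu\ell_R\big).$$

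Integrating out the octet gives $-\frac\kappa2J^a\!\cdot J^a$. With $T^a_{ij}T^a_{kl}=\frac12(\delta_{il}\delta_{jk}-\frac13\delta_{ij}\delta_{kl})$ this becomes

$$
\begin{aligned}
\mathcal L_F={}&-\frac\kappa4\Big[\sum_{ij}s_i^2s_j^2(\bar q_i\gamma_\mu q_j)(\bar q_j\gamma^\mu q_i)-\frac13\Big(\sum_is_i^2\,\bar q_i\gamma_\mu q_i\Big)^2\Big]\\
&-\frac\kappa2\sum_{ij}s_is_j\Big(n_in_j^*-\frac13\delta_{ij}\Big)(\bar q_i\gamma_\mu q_j)\,j^\mu-\frac\kappa6\,j^2 .
\end{aligned}\tag{4}
$$

Only the semileptonic term changes down-type flavour. The other resonances and the $Z$ couple diagonally to down-type quarks. For $n=(0,-\sin\vartheta,\cos\vartheta)$ we find

$$\delta C_9^\ell=-\frac{\kappa\,s_2s_3\sin2\vartheta}{8|\mathcal N|}\,(s_L^2+s_R^2),\qquad \delta C_{10}^\ell=\frac{\kappa\,s_2s_3\sin2\vartheta}{8|\mathcal N|}\,(s_L^2-s_R^2). \tag{5}$$

The separate lepton triplets are essential. If the SM leptons formed a single triplet, the same completeness relation would make the matrix $\delta C^{\ell\ell'}$ traceless and of rank one. Then $\delta C^{ee}\delta C^{\mu\mu}=\delta C^{e\mu}\delta C^{\mu e}$, and universality would force $\mu$–$e$ violation of the same size.

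## 3. Constraints from quark flavour physics and electroweak precision tests

Numerical values refer to the benchmark

$$f=1\ \mathrm{TeV},\quad s_1=s_2=0.1,\quad s_3=0.4,\quad s_L^2=s_R^2=0.02,\quad \vartheta=\pi/4, \tag{6}$$

with lepton partners of mass $M=2$ TeV. The top Yukawa coupling, $y_t\approx s_3s_{t_R}|m_Q-m_S|/f$, is reproduced for example by $m_Q=-m_S=1.7$ TeV and $s_{t_R}\approx0.6$.

**Meson mixing at tree level.** Assign the three down-type flavour numbers to the elementary quarks, their partners and the components of the octet. Only the lepton mixings and the $u_R$ mixing violate these numbers. A tree diagram with four external down-type quarks contains only fermion lines of charge $-1/3$, so neither mixing can enter. Hence

$$K_B^{\rm tree}=0 \tag{7}$$

to all orders in the mixing angles and in $v/f$. The same holds for $K$ and $B_d$ mixing.

**Lepton loops.** The vector $n$ enters $B_s$ mixing first through the vacuum polarisation of the octet $A=\rho_F^aT^a$ at zero momentum. Fermions with chiral couplings $A^{L,R}_{ij}$ in their mass basis induce [19]

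$$\delta\mathcal L=\frac12\sum_{ij}\Big[\big(|A^L_{ij}|^2+|A^R_{ij}|^2\big)F_+(m_i,m_j)+2\,\mathrm{Re}\big(A^L_{ij}A^{R*}_{ij}\big)F_-(m_i,m_j)\Big],$$

$$F_+=\frac1{8\pi^2}\int_0^1\!dt\;m_t^2\ln\frac{\Lambda^2}{m_t^2},\qquad F_-=-\frac{m_im_j}{8\pi^2}\int_0^1\!dt\,\ln\frac{\Lambda^2}{m_t^2}.$$

In these integrals $m_t^2=t\,m_i^2+(1-t)m_j^2$, and $\Lambda$ is the $\overline{\rm MS}$ scale.

Consider one elementary Weyl field with compositeness $s$. The spectrum consists of a massless state, a Dirac state of mass $M$ along $n$, and two unmixed Dirac states of mass $cM$. In the chirality that mixes, the component of the triplet along $n$ contains the first two states with weights $s$ and $c$. In the other chirality it is purely heavy. With $A_{nn}=n^\dagger An$,

$$\delta\mathcal L=\tfrac12\Pi_\parallel A_{nn}^2+\Pi_\perp\big(n^\dagger A^2n-A_{nn}^2\big),$$

$$
\begin{aligned}
\Pi_\parallel&=2s^2c^2F_+(0,M)+(1+c^4)F_+(M,M)+2c^2F_-(M,M),\\
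\Pi_\perp&=s^2F_+(0,cM)+(1+c^2)F_+(M,cM)+2cF_-(M,cM).
\end{aligned}
$$

Setting $x=c^2$ and $\lambda=\ln(\Lambda^2/M^2)$, the integrals give

$$\Pi_\parallel=\frac{M^2s^2}{16\pi^2}(2\lambda+x),\qquad \Pi_\perp=\frac{M^2}{16\pi^2}\Big[s^2\lambda+\frac{1-5x}{2}-\frac{x(1+x)\ln x}{1-x}\Big].$$

The coefficient of $-A_{nn}^2$ is finite:

$$d\equiv\Pi_\perp-\tfrac12\Pi_\parallel=\frac{M^2}{32\pi^2}\Big[1-6x+x^2-\frac{2x(1+x)\ln x}{1-x}\Big]=\frac{M^2s^4}{24\pi^2}+O(s^8). \tag{8}$$

As a check, this is the function that governs the $\rho$ parameter for a vector-like doublet mixing with a singlet [20].

Let $\mathcal B=\sum\Pi_\perp$ and $\mathcal D=\sum d$, summed over the six Weyl fields of the electron and muon families. Let $J_{ji}=s_is_j\,\bar q_i\gamma q_j$. At zero momentum the octet Lagrangian is

$$\frac1\kappa\,\mathrm{tr}A^2+\mathcal B\,n^\dagger A^2n-\mathcal D\,A_{nn}^2+\mathrm{tr}(AJ).$$

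With $P=1-nn^\dagger$, decompose $A=A_{nn}(nn^\dagger-P/2)+wn^\dagger+nw^\dagger+A_\perp$, where $n^\dagger w=0$ and $A_\perp$ is traceless on the complement of $n$. The three parts decouple. Integrating them out gives

$$-\frac{(3J_{nn}-\mathrm{tr}J)^2}{16\,(\frac{3}{2\kappa}+\mathcal B-\mathcal D)}-\frac{n^\dagger J^2n-J_{nn}^2}{\frac2\kappa+\mathcal B}-\frac\kappa4\Big[\mathrm{tr}(PJPJ)-\frac12(\mathrm{tr}\,PJ)^2\Big].$$

Of the resulting structures, only $J_{nn}^2$ contains $(\bar s\gamma P_Lb)^2$. Collecting its coefficient,

$$K_B=\frac\kappa4\,(s_2s_3\,n_2n_3^*)^2\,\Phi, \tag{9}$$

$$\Phi=\frac{3}{1+\frac23\kappa(\mathcal B-\mathcal D)}-\frac{4}{1+\frac12\kappa\mathcal B}+1=2\kappa\mathcal D+\frac{\kappa^2\mathcal B^2}{3}+\dots$$

The logarithm $\lambda$ cancels at one loop. For $s_L=s_R\ll1$ the one-loop result is

$$K_B=(\mathcal N\delta C_9)^2\,\frac{M^2}{2\pi^2}.$$

The $\mathcal B^2$ term is formally of two-loop order. We keep it because it is enhanced by $\lambda^2$ and by the number of leptons.

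For $\Lambda=4\pi f$ the benchmark has $\kappa\mathcal B=0.051$, $\kappa\mathcal D=1.6\times10^{-4}$ and $\Phi=1.1\times10^{-3}$. Thus $K_B=4.5\times10^{-7}\,\mathrm{TeV}^{-2}$, a shift of $0.3\%$ in $\Delta M_s$. For $M=3$ TeV the shift is $0.7\%$.

**Alignment.** Suppose the matrix of squared left-handed mixings has an off-diagonal element $\sigma$ in the mass basis. The colour, $SU(2)_L$, $SU(2)_R$, $X$ and flavour resonances then give

$$K=\kappa\sigma^2\Big(\tfrac13+\tfrac14+\tfrac14+\tfrac49+\tfrac13\Big)=\tfrac{29}{18}\,\kappa\sigma^2 .$$

For $D$ mixing, $\sigma=(s_3^2-s_1^2)V_{ub}V_{cb}^*$. Together with the lepton loops this corresponds to an operator scale of about $2\times10^4$ TeV, beyond the bound of [21]. The $U(2)$ symmetry $s_1=s_2$ is what avoids the problem met in [13].

A 2–3 misalignment $\theta$ gives $\sigma=(s_3^2-s_2^2)\theta$, which changes $\Delta M_s$ by less than 10% for $\theta\lesssim0.01$. Such a condition arises in any CHM with this top compositeness, and it disappears for $s_3=s_1$. In [1,2], exact alignment would also switch off $\delta C_9$. Here it does not.

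A nonzero $n_1$ induces $s\to d\nu\bar\nu$, with a coefficient $s_1n_1/(s_3n_3)$ times the $b\to s$ one. The SM coefficient is about $1.3\times10^{-4}\,\mathrm{TeV}^{-2}$. Keeping the correction below 20% requires $|s_1n_1/(s_3n_3)|\lesssim0.03$.

**Contact interactions.** Adding the electroweak resonances to (4), the coefficients of $(\bar e\gamma P_Ae)(\bar\mu\gamma P_{A'}\mu)$ are

$$(c_{LL},c_{LR},c_{RR})=-\kappa\Big(\tfrac56s_L^4,\ \tfrac13s_L^2s_R^2,\ \tfrac43s_R^4\Big)=-(1.3,\ 0.5,\ 2.1)\times10^{-3}\ \mathrm{TeV}^{-2}.$$

The strongest LEP-2 limits are about $2\times10^{-2}\,\mathrm{TeV}^{-2}$ [22]. For first-generation quarks, in the Warsaw basis,

$$\big(C_{lq}^{(1)},C_{lq}^{(3)},C_{qe}\big)=\kappa s_1^2\Big(-\tfrac1{12}s_L^2,\ -\tfrac14s_L^2,\ \tfrac56s_R^2\Big)=(-0.7,\ -2.0,\ 6.7)\times10^{-4}\ \mathrm{TeV}^{-2}.$$

The dilepton limits of [23] reach about $10^{-2}\,\mathrm{TeV}^{-2}$. In $pp\to\ell\nu$ the triplet term acts like an oblique parameter $W=-v^2C_{lq}^{(3)}=1.2\times10^{-5}$, about a quarter of the uncertainty in [24].

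We have dropped terms of order $g^2/g_\rho^2$. For $g_\rho\gtrsim4$ they do not change the order of magnitude of these coefficients, and they do not affect (5) or (7).

**Gauge couplings.** At zero momentum the $SO(4)$ resonances follow their connection. With $\xi=v^2/f^2$ this is

$$gW^aT_L^a+g'BT_R^3-\frac\xi4\,(gW^a-g'B\,\delta^{a3})(T_L^a-T_R^a)+O(\xi^2).$$

A light doublet samples the last term with weight $s^2$ and $T_R^3=-\frac12$. Its $W$ coupling is multiplied by $1-\epsilon$, where $\epsilon=\xi s^2/4$. The $Z$ coupling of its upper member shifts by $-\epsilon$ in units of $g/c_W$. That of the lower member is custodially protected [25]. This reproduces the result of [2].

For up-type quarks, mixing with $S$ multiplies $\epsilon$ by $1+m_Q^2/m_S^2$. The $Z$ coupling of $\ell_R$ is unchanged because $E$ is an $SO(5)$ singlet. At the benchmark, $\epsilon_\ell$ and the light-quark $\epsilon_q$ both equal $3.0\times10^{-4}$. Including $\rho_L$ exchange in muon decay,

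$$\frac{\delta G_F}{G_F}=-\epsilon_e-\epsilon_\mu+\frac{\kappa v^2}{4}\,s_{eL}^2s_{\mu L}^2=-5.8\times10^{-4}. \tag{10}$$

This is well inside the range $|\delta G_F/G_F|<2\times10^{-3}$ used in [2]. It acts like $T\approx+0.07$ and raises $m_W$ by about 10 MeV, comparable to the present uncertainty. The other effects are smaller than the experimental errors:

- The invisible width gives $N_\nu=3-8\epsilon_\ell=2.998$, against a measured $2.9963\pm0.0074$ [26].
- The hadronic width changes by $-1.6\,\epsilon_q=-5\times10^{-4}$ in relative terms, while $R_\ell$ is known to $1.2\times10^{-3}$ [22].
- The first-row CKM sum changes by $2(\epsilon_\mu-\epsilon_q)$, plus contact terms below $10^{-4}$.

**Protecting the $W$ coupling.** Custodial parity cannot remove $\epsilon_\ell$ [1,2], but a different embedding can. Add an unbroken $SU(2)'$ to the strong sector, and let the weak group gauge the diagonal of $SU(2)'$ and $SU(2)_L\subset SO(4)$. Take $L^\ell$ to be an $SO(5)$ singlet and an $SU(2)'$ doublet with $X=-\frac12$.

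Then $U$ drops out of the lepton mixing, and the connection acting on $L^\ell$ is exactly that of a SM doublet. The mass basis is reached by a Higgs-independent rotation among fields with identical gauge couplings. At tree level, and neglecting $y_\ell$, the zero-momentum $W$ and $Z$ couplings of both doublet members are therefore unchanged for every $s_L$ and $v/f$.

Equations (5), (7) and (9) still hold. Only the last term of (10) survives, giving $\delta G_F/G_F=2\times10^{-5}$. It vanishes if the electron is elementary.

## 4. Results

Numerically, (5) reads

$$\delta C_9^e=\delta C_9^\mu\approx-0.99\,\sin2\vartheta\left[\frac{1\ \mathrm{TeV}}{f}\right]^2\left[\frac{s_2s_3}{0.04}\right]\left[\frac{s_L^2+s_R^2}{0.04}\right],\qquad \frac{\delta C_{10}}{\delta C_9}=\frac{s_R^2-s_L^2}{s_R^2+s_L^2}. \tag{11}$$

The benchmark compares with the earlier mechanism as follows.

| | Refs. [1,2] | Benchmark (6) |
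|---|---|---|
| $f$ | 1.3 TeV | 1 TeV |
| Lepton compositeness | $0.4$ ($\mu_L$ only) | $0.14$ ($e$ and $\mu$, both chiralities) |
| $(\delta C_9^\mu,\ \delta C_{10}^\mu)$ | $(-0.3,\ 0.3)$ | $(-0.99,\ 0)$ |
| $R_K$ | $0.86$ | $1$ |
| Tree-level shift in $\Delta M_s$ | 10% | $0$ |
| Lepton-loop shift in $\Delta M_s$ | not computed | 0.3% |
| $\delta G_F/G_F$ | $-1.4\times10^{-3}$ | $-5.8\times10^{-4}$, or $2\times10^{-5}$ with $SU(2)'$ |

The central muonic values of [5] are obtained for $s_L\approx0.15$ and $s_R\approx0.10$.

For $s_L=s_R$ and $\kappa=4/f^2$, eliminating $s_L$ between (5) and the leading terms of (10) gives

$$\frac{\delta G_F}{G_F}\approx-\frac{v^2\,|\mathcal N\delta C_9|}{2\,s_2s_3\sin2\vartheta}. \tag{12}$$

This does not depend on $f$. At fixed quark compositeness, the Fermi constant therefore no longer imposes a bound like $f\gtrsim1.3$ TeV.

The $Z'$ bounds of [8,9] are exceeded with room to spare. Doubling $s_L^2$ and $s_R^2$ gives $\delta C_9\approx-2$, more than the data require. Even then $|c_{RR}|=8.5\times10^{-3}\,\mathrm{TeV}^{-2}$, $\delta G_F/G_F=-1.1\times10^{-3}$, and the lepton loops shift $\Delta M_s$ by only 1%.

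The mechanism also improves on [1,2] for their original purpose. Take elementary electrons, $s_R=0$, $f=1.3$ TeV and the quark parameters of (6). Then $1-R_K\approx0.24\,(\delta C_{10}^\mu-\delta C_9^\mu)\approx7\,s_L^2$. The value $0.14$ needs $s_L=0.14$ instead of $0.4$, with an eight times smaller shift in $G_F$ and no tree-level $B_s$ mixing.

The analysis has the following limits.

- Apart from (9), it is at tree level. The comparisons with data use one observable at a time and are not a global fit.
- We have not computed top-partner loops. By power counting, they and the mixed top–lepton loops affect $\Delta M_s$ at the level of a few per cent. They can also split the octet by tens of per cent, so $\kappa$ in (5) should be read as the renormalised value for its $b$–$s$ component. We estimate loop corrections to $\delta C_{10}$ to be of order $0.1$.
- The direction of $n$ is an input, with a large 2–3 angle and a small first component.
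- As in [1,2], we do not address neutrino masses, the Higgs potential or direct searches.

## 5. Conclusions

If lepton partners transform under the flavour symmetry of the quark partners, a composite Higgs model can generate a lepton-universal $\delta C_9\approx-1$ at $f=1$ TeV. It needs no leptoquarks and no tree-level $B_s$ mixing. The construction has several consequences.

- It gives $R_K=R_{K^*}=1$ up to SM corrections, and no charged lepton flavour violation.
- The ratio $\delta C_{10}/\delta C_9$ measures the relative compositeness of the two chiralities. For $s_L=s_R$, the decay $B_s\to\mu^+\mu^-$ is SM-like at tree level.
- The neutrino coefficient $C_L^{\rm SM}\approx-6.35$ [27] shifts by $(\delta C_9-\delta C_{10})/2$ for $\nu_e$ and $\nu_\mu$. The benchmark predicts an 11% enhancement of $B\to K^{(*)}\nu\bar\nu$.
- Four-lepton contact interactions of order $10^{-3}\,\mathrm{TeV}^{-2}$ are a target for a future $e^+e^-$ collider. In the minimal embedding, so is the shift in $G_F$.
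- Each lepton triplet contains two unmixed heavy states, which can decay through the flavour octet into a lepton and a quark pair.
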